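\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\def\SL{{\rm SL}}
\def\fa{\mathfrak{a}}
\def\ep{\epsilon}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\right)}
\renewcommand{\bar}[1]{\overline{#1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Rankin--Selberg theorem for weak harmonic Maass forms]{A Rankin--Selberg theorem for bases of weak harmonic Maass forms and the mock modular form for the partition function}
\author{Claude}
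\date{Autonomous unpublished manuscript}


\begin{abstract}
Ahlgren and Andersen gave a basis for the weak harmonic Maass forms of weight $5/2$ with the eta multiplier. We extend this basis to cofinite groups and real weights, and we determine the size of the holomorphic part of every form in the space. On the span of the basis elements of positive index the coefficients satisfy a Rankin--Selberg formula with a positive main term and a power saving, although the shadows may have poles. In weight $5/2$ each sign occurs $X^{1-o(1)}$ times up to $X$. The coefficients of the mock modular form for the partition function have size $n^{3/4}$ in mean square and maximal order $n^{1+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

Explicit bases are known for several spaces of weak harmonic Maass forms whose nonholomorphic parts may grow exponentially. Duke, Imamo\=glu and T\'oth treated the weights $1/2$ and $2$ in \cite{DIT1,DIT2}, and Jeon, Kang and Kim treated the weight $3/2$ in \cite{JKK}. Ahlgren and Andersen \cite[Theorem 1]{AA} found a basis $\{h_m\}_{m\equiv 1\,(24)}$ in weight $5/2$ for $\SL_2(\Z)$ and the multiplier $\nu_\eta$ of Dedekind's function $\eta$. For $m<0$ their forms are weakly holomorphic. For $m>0$ the holomorphic part of $h_m$ is a mock modular form
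\[
 h_m^+(z)=\sum_{0<n\equiv 1\,(24)}p_m^+(n)q^{\frac n{24}},\qquad q^\alpha:=e(\alpha z):=e^{2\pi i\alpha z},
\]
with $p_m^+(n)$ real for $n\ne m$. The shadow of $h_1^+$ is a multiple of $\eta^{-1}$, the generating function for partitions.

The numbers $p_m^+(n)$ have been expressed as series of Kloosterman sums, as regularized inner products \cite{AA,BDE}, and as sums of cycle integrals \cite{An}. Their analogues in weight $1/2$ were estimated by Andersen and Duke \cite{AD}, and summation formulas for mock modular forms such as the generating function of class numbers appear in \cite{BDGRT}. As far as we know, the order of magnitude of the $p_m^+(n)$ has not been determined. The method of Rankin \cite{Ra} and Selberg \cite{Se} does not apply directly, since $h_m$ grows exponentially at the cusp and its nonholomorphic coefficients grow like $e^{c\sqrt n}$.

Here we prove a version of the basis theorem which includes this information, for all groups and multipliers. Let $\Gamma\subset\SL_2(\R)$ be a cofinite discrete group in which the stabilizer of $\infty$ is $\Gamma_\infty:=\{\pm\smat1n01:n\in\Z\}$. Let $k\in\R$, and let $\nu$ be a multiplier system of weight $k$ with $|\nu|=1$. Write $H_k^!(\Gamma,\nu)$ for the space of weak harmonic Maass forms (see Section~\ref{sec:prelim}). Let $\fa$ run over inequivalent cusps, with scaling matrices $\sigma_\fa$ and $\sigma_\infty=I$. Each $h\in H_k^!(\Gamma,\nu)$ has expansions
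\begin{equation}\label{eq:fourier}
 (h|_k\sigma_\fa)(z)=\sum_{n\in\alpha_\fa+\Z}\bigl(a_\fa^+(n)+a_\fa^-(n)\,\omega_n(y)\bigr)q^n,\qquad z=x+iy,
\end{equation}
where $\alpha_\fa\in[0,1)$ is determined by $\nu$, and $\omega_n$ is the following primitive of $y^{-k}e^{4\pi ny}$:
\[
 \omega_n(y):=-(-4\pi n)^{k-1}\Gamma(1-k,-4\pi ny)\quad(n\ne0),\qquad
 \omega_0(y):=\begin{cases}y^{1-k}/(1-k)&\text{if }k\neq1,\\ \log y&\text{if }k=1.\end{cases}
\]
Negative numbers have argument $\pi$. We set $h^+:=\sum a_\infty^+(n)q^n$ and
\[
 S_h(X):=\sum_{0<n\le X}n^{1-k}\,|a_\infty^+(n)|^2 .
\]

Suppose first that $k\notin\{1,0,-1,-2,\dots\}$. Let $\mathcal M$ be the space of square-integrable holomorphic forms in $H_k^!(\Gamma,\nu)$. It is finite-dimensional and contains no nonzero constant. We can therefore fix a set $\mathcal E$ of $\dim\mathcal M$ pairs $(\infty,m)$ with $m>0$ such that a form in $\mathcal M$ is determined by its coefficients at these pairs. For $m\in\alpha_\fa+\Z$, define the \emph{leading coefficient} of $h$ at $(\fa,m)$ to be
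\[
 \begin{cases}
 a_\fa^+(m)&\text{if $m<0$, or if $m=0$ and $k>1$, or if $(\fa,m)\in\mathcal E$},\\
 a_\fa^-(m)&\text{otherwise}.
 \end{cases}
\]

\begin{theorem}\label{thm:basis}
Suppose that $k\in\R\setminus\{1,0,-1,-2,\dots\}$. For each pair $(\fa,m)$ there is a unique $h_{\fa,m}\in H_k^!(\Gamma,\nu)$ whose leading coefficient is $1$ at $(\fa,m)$ and $0$ at every other pair. These forms are a basis for $H_k^!(\Gamma,\nu)$. Let $h=\sum c_{\fa,m}h_{\fa,m}\ne0$, and let $m_0$ be the least $m$ for which some $c_{\fa,m}$ is nonzero.
\begin{enumerate}[\upshape(i)]
\item If $m_0<0$, then $\limsup_{n\to\infty}n^{-1/2}\log|a_\infty^+(n)|>0$.
\item If $m_0=0$, then $S_h(X)\sim C_hX^{1+|k-1|}$ with $C_h>0$.
\item If $m_0>0$, then
\begin{equation}\label{eq:RS}
 S_h(X)=C_hX+O_h(X^{1-\delta})
\end{equation}
with $C_h>0$. The exponent $\delta>0$ depends only on $\Gamma$ and $k$.
\end{enumerate}
In particular, the mock modular forms $h_{\fa,m}^+$ are linearly independent, even modulo $q$-series whose coefficients are $o(n^{(k-1)/2})$.
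\end{theorem}

The existence of the basis follows from standard spectral theory; for the existence of harmonic lifts see Bruinier and Funke \cite{BF} and Bruggeman \cite{Br}. The substance of the theorem lies in the asymptotic formulas, above all in (iii).

In the setting of \cite{AA} we have $\mathcal M=\{0\}$. The form $h_m$ equals $h_{\infty,m/24}$ for $m<0$ and $(6/\pi m)^{3/2}h_{\infty,m/24}$ for $m>0$. Polarization and partial summation give the following.

\begin{corollary}\label{cor:52}
For positive $m,m'\equiv1\pmod{24}$ we have
\[
 \sum_{n\le X}p_m^+(n)\bar{p_{m'}^+(n)}=C(m,m')X^{\frac52}+O_{m,m'}\bigl(X^{\frac52-\delta}\bigr),
\]
and every finite principal submatrix of $(C(m,m'))$ is positive definite. No other form in $H^!_{5/2}(\SL_2(\Z),\nu_\eta)$ with the same shadow as $h_m$ has polynomially bounded holomorphic coefficients.
\end{corollary}

To prove Theorem~\ref{thm:basis} we regard $z$ and $\bar z$ in $h$ as independent variables, and we send the second one to the boundary of the half-plane along a path which avoids the cusps. In case (iii) this produces a square-integrable function $\Phi$ on $\Gamma\backslash\SL_2(\R)$, and $C_h$ is an explicit multiple of $\|\Phi\|^2$. The poles of the shadow appear as jumps of $\Phi$, and this is the reason that $C_h>0$. The path is modeled on Rademacher's path along Ford circles \cite{Rad}, which was applied to complexified modular integrals in \cite{BCEHM}. The use of long horocycles in place of Eisenstein series follows Sarnak \cite{Sa} and, for functions which are not smooth, Marklof \cite{Ma}.

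The excluded weights behave differently. The next result completes the description for all real $k$.

\begin{theorem}\label{thm:special}
Suppose that $k\in\{1,0,-1,-2,\dots\}$ and that $0\neq h\in H_k^!(\Gamma,\nu)$. If $a_\fa^+(n)\ne0$ for some $\fa$ and some $n<0$, then the conclusion of Theorem~\ref{thm:basis}\textup{(i)} holds. Otherwise we have the following, with $C_h>0$ in each case.
\begin{enumerate}[\upshape(i)]
\item Let $k=1$. If some $a_\fa^-(0)\neq0$, then $S_h(X)\sim C_hX\log^3X$. If all $a_\fa^-(0)$ vanish but some $a_\fa^+(0)\ne0$, then $S_h(X)\sim C_hX\log X$. In the remaining case \eqref{eq:RS} holds.
\item Let $k\le0$. If some $a_\fa^-(0)\ne0$, then $S_h(X)\sim C_hX^{2-k}$. In the remaining case either $h^+$ is constant or \eqref{eq:RS} holds.
\end{enumerate}
\end{theorem}

The complex conjugate of the $j$-function shows that $h^+$ can be constant in (ii).

We return to weight $5/2$, where it is natural to ask about the signs of the real numbers $p_m^+(n)$. By Corollary~\ref{cor:52}, the exponent $3/4$ in the next result cannot be increased.

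\begin{theorem}\label{thm:signs}
Let $h=\sum_{0<m\le M}c_mh_m$ with $c_m\in\R$ and $c_M\neq0$, and put $p_h(n):=\sum c_mp_m^+(n)$. Fix $\ep>0$ and a sign $\pm$. For all large $X$ there are at least $X^{1-\ep}$ integers $n\equiv1\pmod{24}$ with $M<n\le X$ and
\[
 n^{\frac34-\ep}\le\pm\, p_h(n)\le n^{\frac34+\ep}.
\]
\end{theorem}

These results suggest the Ramanujan bound $p_m^+(n)\ll n^{3/4+\ep}$. This bound is false for the form attached to the partition function, and we find the correct exponent.

\begin{theorem}\label{thm:partition}
We have $p_1^+(n)\ll_\ep n^{1+\ep}$ for every $\ep>0$, and
$\limsup_{n\to\infty}|p_1^+(n)|/n>0$.
\end{theorem}

\begin{remark}
The exponent $\delta$ given by our proof is small, and we do not reach the value $2/5$ of \cite{Ra,Se}. We also do not determine the maximal order of $p_m^+(n)$ for $m>1$.
\end{remark}

Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:construction} constructs $\Phi$. Theorems~\ref{thm:basis} and~\ref{thm:special} are proved in Section~\ref{sec:mean}. Sections~\ref{sec:signs} and~\ref{sec:partition} are devoted to weight $5/2$.

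\section{Weak harmonic Maass forms}\label{sec:prelim}

Let $G:=\SL_2(\R)$. For $\sigma=\smat abcd\in G$ put $(h|_k\sigma)(z):=(cz+d)^{-k}h(\sigma z)$. Here $\sigma$ is tacitly lifted to the universal cover by a choice of $\log(cz+d)$, so that $|_k$ is a continuous right action. We use the principal branch for matrices near $I$ and for
\[
 n(t):=\smat1t01,\qquad \sigma_z:=n(x)\smat{y^{1/2}}00{y^{-1/2}}.
\]
Let $\xi_kh:=2iy^k\,\bar{\partial h/\partial\bar z}$ and $\Delta_k:=-\xi_{2-k}\xi_k$. The space $H_k^!(\Gamma,\nu)$ consists of the smooth functions $h$ on $\H$ of weight $k$ and multiplier $\nu$ which satisfy $\Delta_kh=0$ and $h|_k\sigma_\fa=O(e^{Cy})$ as $y\to\infty$, for some $C$ and all $\fa$. Thus only finitely many $a^+_\fa(n)$ with $n<0$, and finitely many $a_\fa^-(n)$ with $n>0$, are nonzero. We put $a^\pm_\fa(0):=0$ if $\alpha_\fa\ne0$. The shadow $\xi_kh$ is weakly holomorphic of weight $2-k$, and its expansion at $\fa$ is $\sum\bar{a_\fa^-(n)}q^{-n}$. In particular,
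\begin{equation}\label{eq:conv}
 \sum_n|a_\fa^-(n)|e^{2\pi nv}<\infty\qquad\text{for all }v>0.
\end{equation}
Throughout, implied constants may depend on $h$.

Each $\omega_n$ continues analytically to $\re u>0$. Write $(k)_j:=k(k+1)\cdots(k+j-1)$.

\begin{lemma}\label{lem:omega}
Let $J>1-k$ be a positive integer. For $n\ne0$ there are constants $c_n^\pm$ such that, for $\re u>0$ and $\pm\im u\ge0$,
\[
 \omega_n(u)=c_n^\pm+e^{4\pi nu}\Bigl(\,\sum_{0\le j<J}\frac{(k)_j}{(4\pi n)^{j+1}}u^{-k-j}+O_{k,J}\bigl(|n|^{-J}|u|^{1-k-J}\bigr)\Bigr).
\]
We have $c_n^\pm=0$ if $n<0$ or if $k\in\Z_{\le0}$. If $n>0$, then $c_n^+-c_n^-=2\pi i(4\pi n)^{k-1}/\Gamma(k)$.
\end{lemma}

\begin{proof}
Differentiation shows that, for suitable constants $c_n^\pm$,
\[
 \omega_n(u)=c_n^\pm+e^{4\pi nu}\sum_{0\le j<J}\frac{(k)_j}{(4\pi n)^{j+1}}u^{-k-j}+\frac{(k)_J}{(4\pi n)^J}\int_{u\pm i\infty}^ut^{-k-J}e^{4\pi nt}\,dt.
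\]
We estimate the vertical integral trivially. For $n<0$, let $u\to+\infty$. For $k\in\Z_{\le0}$ we have $(k)_J=0$, and $e^{-4\pi nu}\omega_n(u)$ is a polynomial. The last assertion follows from the formula $\int_{1-i\infty}^{1+i\infty}t^{-a}e^{\lambda t}dt=2\pi i\lambda^{a-1}/\Gamma(a)$, valid for $a>1$ and $\lambda>0$.
\end{proof}

We recall some geometry (see \cite[Chapters 2, 3 and 6]{Iw}). Define the invariant height by $Y(z):=\max_{\fa}\max_{\gamma\in\Gamma}\im\sigma_\fa^{-1}\gamma z$. By Shimizu's lemma, the set $\{Y>1\}$ is the disjoint union of the distinct horoballs $\gamma\sigma_\fa\{y>1\}$. Each set $\{Y\le T\}$ is compact modulo $\Gamma$. Let $\mathcal C_\fa$ be the set of double cosets $\smat{*}{*}cd\in\Gamma_\infty\backslash\sigma_\fa^{-1}\Gamma/\Gamma_\infty$ with $c>0$. They all have $c\ge1$, and
\begin{equation}\label{eq:count}
 \sum_{\mathcal C_\fa,\ c\le C}1\ll C^2,\qquad \sum_{\mathcal C_\fa,\ c\le C}c^{-2}\sim\frac{2\log C}{\pi\operatorname{vol}(\Gamma\backslash\H)}.
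\end{equation}
The second formula comes from the simple pole of the scattering matrix at $s=1$ and Karamata's Tauberian theorem \cite[XIII.5]{Fe}.

Let $d\sigma$ be the invariant probability measure on $\Gamma\backslash G$. We need the effective equidistribution of closed horocycles (\cite{Sa}, \cite[Theorem 1]{St}). There is $\delta_0=\delta_0(\Gamma)>0$ such that
\begin{equation}\label{eq:equi}
 \int_0^1\psi(\sigma_{x+iy})\,dx=\int_{\Gamma\backslash G}\psi\,d\sigma+O\bigl(y^{\delta_0}\|\psi\|_{C^4}\bigr)\qquad(0<y\le1)
\end{equation}
for smooth $\psi$ on $\Gamma\backslash G$. Here $\|\psi\|_{C^4}$ is the supremum of the left-invariant derivatives of order at most $4$.

Let $d\mu:=y^{-2}dx\,dy$. If $\phi$ is smooth of weight $k$ and multiplier $\nu$, and $g$ is holomorphic of weight $2-k$ and multiplier $\bar\nu$, then for $T>1$ Stokes' theorem gives
\begin{equation}\label{eq:stokes}
 \int_{\Gamma\backslash\{Y\le T\}}g\,\bar{\xi_k\phi}\,y^{2-k}d\mu=\sum_\fa\int_0^1\bigl((g|_{2-k}\sigma_\fa)(\phi|_k\sigma_\fa)\bigr)(x+iT)\,dx.
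\end{equation}
Square-integrability in weight $k$ refers to the measure $y^kd\mu$. The square-integrable terms in \eqref{eq:fourier} are the multiples of $q^n$ for $n>0$, of $\omega_nq^n$ for $n<0$, of $1$ if $k<1$, and of $\omega_0$ if $k>1$.

\begin{lemma}\label{lem:L2}
A square-integrable form $h\in H_k^!(\Gamma,\nu)$ is holomorphic.
\end{lemma}

\begin{proof}
Take $\phi=h$ and $g=\xi_kh$ in \eqref{eq:stokes}. Since $a_\fa^+(n)a_\fa^-(n)=0$ for all $\fa$ and $n$, the right side is $\sum|a_\fa^-(n)|^2\omega_n(T)$. This tends to $0$ as $T\to\infty$, so $\xi_kh=0$.
\end{proof}

Finally, we call $h$ \emph{tempered} if at every cusp we have
\[
 a_\fa^+(n)=0\ \text{ for }n<0,\qquad a_\fa^+(0)=0\ \text{ if }k\ge1,\qquad a_\fa^-(0)=0\ \text{ if }k\le1 .
\]
No condition is placed on the poles of the shadow.

\section{Construction of the boundary function}\label{sec:construction}

In this section $k$ is any real number and $h\in H_k^!(\Gamma,\nu)$. We fix
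\[
 r:=\lceil2|k|\rceil+3,\qquad A:=|k|+2,\qquad \kappa:=k+2r,\qquad f:=\frac{d^r}{dz^r}h^+ .
\]

\subsection{Separation of variables}
For any function $\phi$ on $\H$ with $\Delta_k\phi=0$, define
\begin{equation}\label{eq:F}
 F_\phi(z,w):=\phi(z)+\frac i2\int_z^w\Bigl(\frac{z-\bar\tau}{2i}\Bigr)^{-k}\,\bar{\xi_k\phi(\tau)}\,d\bar\tau\qquad(z,w\in\H).
\end{equation}
The integral is independent of the path. Since $\partial\phi/\partial\bar z=\frac i2y^{-k}\bar{\xi_k\phi}$, the function $F_\phi$ is holomorphic in $z$ and antiholomorphic in $w$. Such a function is determined by its restriction to $w=z$, which is $\phi$. It follows that
\begin{equation}\label{eq:Fslash}
 F_{\phi|_k\sigma}(z,w)=(cz+d)^{-k}F_\phi(\sigma z,\sigma w).
\end{equation}
For the same reason, $F_\fa:=F_{h|_k\sigma_\fa}$ is given by
\begin{equation}\label{eq:Ffourier}
 F_\fa(z,w)=\sum_n\bigl(a_\fa^+(n)+a_\fa^-(n)\,\omega_n(u)\bigr)e(nz),\qquad u:=\frac{z-\bar w}{2i}.
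\end{equation}
This series converges locally uniformly by \eqref{eq:conv} and Lemma~\ref{lem:omega}, because $e^{4\pi nu}e(nz)=e(n\bar w)$.

\subsection{Passage to the boundary}
For $\sigma\in G$ and $v\ge1$, set
\[
 \Phi(\sigma,v):=\partial_z^rF_{h|_k\sigma}(z,iv)\big|_{z=i},\qquad V(\sigma):=\{v\ge1:Y(\sigma(iv))\le2\}.
\]

\begin{lemma}\label{lem:path}
If $v_1\le v_2$ lie in $V(\sigma)$, then $\Phi(\sigma,v_2)-\Phi(\sigma,v_1)\ll v_1^{-A}$, uniformly in $\sigma$.
\end{lemma}

\begin{proof}
The segment $[iv_1,iv_2]$ meets the horoballs of $\sigma^{-1}\{Y>2\}$ in finitely many chords $(it_1,it_2)$. Replace each chord by a shortest arc of the corresponding horocycle with the same endpoints. We obtain a path of length at most $\frac\pi2v_2$ on which $Y(\sigma\tau)\le2$.

On such an arc we have $\im\tau\ge t_1$. The point at arclength $l'$ from $it_1$ therefore satisfies $|\tau|\ge t_1$ and $|\tau|\ge|\tau-it_1|\ge2l'/\pi$. Hence the point of the whole path at arclength $l$ from $iv_1$ satisfies $v_1+l\le\pi|\tau|$.

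The function $y^{1-k/2}|\xi_kh|$ is $\Gamma$-invariant, so it is bounded on $\{Y\le2\}$. Thus on the path we have
\begin{equation}\label{eq:shadowbound}
 \xi_k(h|_k\sigma)(\tau)\ll(\im\tau)^{\frac k2-1}.
\end{equation}
Since $1\le\im\tau\le|\tau|\le|i-\bar\tau|$, we find from \eqref{eq:F} that the difference in question is
\[
 \ll\int|i-\bar\tau|^{-k-r}(\im\tau)^{\frac k2-1}|d\tau|\ll\int|\tau|^{|k|-r}|d\tau|\ll\int_0^\infty(v_1+l)^{-A-1}dl\ll v_1^{-A}.\qedhere
\]
\end{proof}

If $V(\sigma)$ is unbounded, define $\Phi(\sigma)$ to be the limit of $\Phi(\sigma,v)$ as $v\to\infty$ in $V(\sigma)$. If $V(\sigma)$ is bounded and nonempty, put $\Phi(\sigma):=\Phi(\sigma,\max V(\sigma))$. If it is empty, put $\Phi(\sigma):=0$. Then
\begin{equation}\label{eq:approx}
 \Phi(\sigma)=\Phi(\sigma,v)+O(v^{-A})\qquad\text{for all }v\in V(\sigma).
\end{equation}
Left translation by a lift of an element of $\Gamma$ multiplies $\Phi$ by a constant of modulus one. So $|\Phi|$ is a function on $\Gamma\backslash G$.

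Call $\sigma$ \emph{generic} if $\sigma\infty$ is not a parabolic fixed point of $\Gamma$. Almost every $\sigma$ is generic. For such $\sigma$ the ray $\sigma(iv)$ leaves every horoball that it enters, so $Y(\sigma(iv))\le1$ for arbitrarily large $v$. Each such $v$ lies in $V(\sigma')$ for all $\sigma'$ near $\sigma$. By \eqref{eq:approx}, the function $\Phi$ is continuous at every generic point.

On the closed horocycles, $\Phi$ recovers the holomorphic part of $h$.

\begin{lemma}\label{lem:horo}
For $0<y\le1$ we have $\Phi(\sigma_z)=y^{\kappa/2}\bigl(f(z)+O(1)\bigr)$.
\end{lemma}

\begin{proof}
We have $\max V(\sigma_z)=2/y$, so \eqref{eq:Fslash} gives $\Phi(\sigma_z)=y^{\kappa/2}\partial_{z'}^rF_\infty(z',x+2i)|_{z'=z}$. In the disc $|z'-x|\le3/2$ the variable $u$ of \eqref{eq:Ffourier} satisfies $|u-1|\le3/4$. By \eqref{eq:conv} and Lemma~\ref{lem:omega}, the sum of the terms involving $a_\infty^-$ is holomorphic and uniformly bounded in this disc. Cauchy's estimate bounds its $r$-th derivative at $z$.
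\end{proof}

\subsection{Behavior in the cusps}
If $Y(\sigma i)\le2$, then $\Phi(\sigma)\ll1$ by compactness and \eqref{eq:approx} with $v=1$. Otherwise we may assume that $\sigma=\sigma_\fa\beta$, where $\beta=\smat abcd$ and $\im\beta i>2$. If $c=0$ then $\Phi(\sigma)=0$. For $c\ne0$, put
\[
 Y:=\im\beta i=\frac1{c^2+d^2},\qquad s:=|c|\sqrt Y\in(0,1],\qquad\zeta:=\beta\infty.
\]
For holomorphic $\phi$ write $D_\beta\phi:=(\phi|_k\beta)^{(r)}(i)$, and let $\Omega(z):=\omega_0\bigl(\frac{z-\zeta}{2i}\bigr)$.

\begin{proposition}\label{prop:cusp}
If $c\ne0$ and $Y>2$, then
\begin{equation}\label{eq:cusp}
 \Phi(\sigma_\fa\beta)=\sum_{n\le0}a_\fa^+(n)D_\beta q^n+a_\fa^-(0)D_\beta\Omega+O(Y^{-A}).
\end{equation}
For $n<0$ we have $|D_\beta q^n|\sim|2\pi n|^rY^{\kappa/2}e^{2\pi|n|Y}$ as $Y\to\infty$. Moreover $|D_\beta1|=|(k)_r|\,s^rY^{k/2}$, and
\[
 |D_\beta\Omega|=\frac{2^{k-1}r!}{|1-k|}\,s^{r+k-1}Y^{1-\frac k2}\quad(k\ne1),\qquad D_\beta\Omega=\bigl(\log(Y/s)+O(1)\bigr)D_\beta1\quad(k=1).
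\]
\end{proposition}

\begin{proof}
Let $v_0:=\min V(\sigma_\fa\beta)$ and $w:=\beta(iv_0)$. Then $\im w=2$. Since $\im\beta(iv)\ge Y/v$, we have $v_0\ge Y/2$. The point $w$ lies on the descending part of a geodesic which ends at $\zeta$, so $|w-\zeta|\le2\sqrt2$. By \eqref{eq:Fslash} and \eqref{eq:approx},
\begin{equation}\label{eq:exit}
 \Phi(\sigma_\fa\beta)=D_\beta F_\fa(\cdot,w)+O(v_0^{-A}).
\end{equation}

Let $\mathcal B$ be the image under $\beta$ of the disc $|z-i|\le1/2$. On $\mathcal B$ we have $\im z\asymp Y$, and Cauchy's estimate gives $D_\beta\phi\ll Y^{k/2}\sup_{\mathcal B}|\phi|$. We also have
\begin{equation}\label{eq:moebius}
 \beta z-\zeta=-\frac1{c(cz+d)}.
\end{equation}
Hence $(z-\zeta)^{-k-j}|_k\beta$ is a multiple of $(cz+d)^j$. So $D_\beta$ annihilates the space $\mathcal P$ spanned by the functions $(z-\zeta)^{-k-j}$ with $0\le j<r$.

Let $z\in\mathcal B$, and insert Lemma~\ref{lem:omega} with $J=r$ into \eqref{eq:Ffourier}. By \eqref{eq:conv},
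\[
 \sum_{n\ne0}a_\fa^-(n)\omega_n(u)q^n=\sum_{n>0}c_n^\pm a_\fa^-(n)q^n+\sum_{0\le j<r}C_j(w)u^{-k-j}+O(|u|^{1-k-r}).
\]
Here $C_j(w)\ll1$, and $\pm$ is the sign of $\re(w-z)$. For $t$ on the segment $[\zeta,\bar w]$ we have $|z-t|\ge\im z\gg1$, and so $|z-t|\asymp|z-\zeta|$. Apply Taylor's formula along this segment to $u^{-k-j}$ and to $\omega_0(u)$, regarded as functions of $\bar w$. We obtain $P\in\mathcal P$ such that, on $\mathcal B$,
\begin{equation}\label{eq:Fcusp}
 F_\fa(z,w)=\sum_na_\fa^+(n)q^n+\sum_{n>0}c_n^\pm a_\fa^-(n)q^n+a_\fa^-(0)\Omega(z)+P(z)+O\bigl(|z-\zeta|^{1-k-r}\bigr).
\end{equation}
The terms with $n>0$ are exponentially small in $Y$. Thus the holomorphic function
\[
 F_\fa(\cdot,w)-\sum_{n\le0}a_\fa^+(n)q^n-a_\fa^-(0)\Omega-P
\]
is $O(Y^{1-k-r})$ on $\mathcal B$. Since $1-k/2-r\le-A$, this proves \eqref{eq:cusp}.

The formulas for $D_\beta1$ and $D_\beta\Omega$ follow from \eqref{eq:moebius}. Indeed, for $k\ne1$ the function $\Omega|_k\beta$ is $(cz+d)^{-1}$ times a constant of modulus $|2c|^{k-1}/|1-k|$. For $k=1$ it is $(cz+d)^{-1}\log\frac{i}{2c(cz+d)}$. In $D_\beta q^n$ each differentiation produces either a factor $2\pi in(cz+d)^{-2}$, of modulus $2\pi|n|Y$ at $z=i$, or a bounded factor. This gives the asymptotic formula.
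\end{proof}

\subsection{Nonvanishing and regularity}

\begin{proposition}\label{prop:nonzero}
Suppose that $h$ is tempered and that $\Phi=0$ almost everywhere. If $k\in\Z_{\le0}$, then $h^+$ is constant. For all other $k$ we have $h=0$.
\end{proposition}

\begin{proof}
By continuity, $\Phi$ vanishes at every generic point. Fix $\fa$. In \eqref{eq:cusp} take $s=1$ and let $Y\to\infty$ through generic points. At most one of $a_\fa^\pm(0)$ is nonzero, and $Y^{-A}$ is of smaller order than both $Y^{k/2}$ and $Y^{1-k/2}$. Hence $a_\fa^-(0)=0$ and $(k)_ra_\fa^+(0)=0$.

Now fix $z_0$ with $\im z_0>2$, and fix a sign $\pm$. Choose $\beta\to\sigma_{z_0}$ so that $\beta i=z_0$, the point $\sigma_\fa\beta$ is generic, and $\zeta\to\pm\infty$. Then $v_0\to\infty$, the sets $\mathcal B$ stay in a compact set, and the sign in \eqref{eq:Fcusp} is eventually the chosen one throughout $\mathcal B$. The error terms in \eqref{eq:exit} and \eqref{eq:Fcusp} tend to zero. We conclude that the $r$-th derivative of
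\[
 \sum_{n>0}\bigl(a_\fa^+(n)+c_n^\pm a_\fa^-(n)\bigr)q^n
\]
vanishes at $z_0$. Since $z_0$ is arbitrary, $a_\fa^+(n)+c_n^\pm a_\fa^-(n)=0$ for all $n>0$ and both signs.

If $k\in\Z_{\le0}$, then $c_n^\pm=0$, so $h^+$ is constant. Otherwise $(k)_r\ne0$ and $c_n^+\ne c_n^-$, so $a_\fa^\pm(n)=0$ for all $n\ge0$. Then $h^+=0$ and $h$ is square-integrable. By Lemma~\ref{lem:L2} we have $h=0$.
\end{proof}

The power saving requires a quantitative form of the continuity of $\Phi$.

\begin{lemma}\label{lem:osc}
There is $N=N(k)$ with the following property. Suppose that $h$ is tempered, that $T\ge2$, and that
\begin{equation}\label{eq:good}
 Y(\sigma i)\le T,\qquad Y(\sigma(iT^3))\le T.
\end{equation}
Then $\Phi(\sigma\rho)-\Phi(\sigma)\ll T^{-1}$ for all $\rho\in G$ with $\|\rho-I\|\le T^{-N}$.
\end{lemma}

\begin{proof}
We claim that $Y(\sigma(iv))\le1$ for some $v\in[T,T^5]$. If not, this part of the ray lies in one horoball, and its height is $v/(c^2v^2+d^2)$ for some $c,d$. The values at the endpoints give $d^2<T$ and $c^2<T^{-5}$. The height at $v=T^3$ then exceeds $T^2/2\ge T$, contrary to \eqref{eq:good}.

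Fix such a $v$. We show next that
\begin{equation}\label{eq:poly}
 F_{h|_k\sigma}(z,w)\ll T^{O_k(1)}\qquad\text{for }|z-i|\le\tfrac12,\ |w-iv|\le\tfrac12 .
\end{equation}
Consider first $F_{h|_k\sigma}(z,iv_0)$, where $v_0:=\min V(\sigma)\le v$. If $v_0=1$, this is bounded by compactness. Otherwise we may write $\sigma=\sigma_\fa\beta$ with $2<\im\beta i\le T$ and use \eqref{eq:Fslash} and \eqref{eq:Ffourier}. There we have $\re u\ge1$ and $|u|\ll v_0\le T^5$. Since $h$ is tempered, Lemma~\ref{lem:omega} gives $F_\fa\ll|u|^{|k|+1}$. In both cases $F_{h|_k\sigma}(z,iv_0)\ll T^{O_k(1)}$.

Now move the second variable from $iv_0$ to $iv$ along the path of Lemma~\ref{lem:path}, and then along a segment to $w$. This path has length $O(T^5)$, and on it we have \eqref{eq:shadowbound} and $1\le\im\tau\le|\tau|\ll T^5$. So \eqref{eq:poly} follows from \eqref{eq:F}.

By Cauchy's estimate, a bound of the same shape holds on the discs of radius $1/4$ for all derivatives of order at most $r+1$. If $N$ is large, then $|\rho(iv)-iv|\ll T^{10-N}$ and $v\in V(\sigma\rho)$. By \eqref{eq:Fslash} we have $\Phi(\sigma\rho,v)-\Phi(\sigma,v)\ll T^{O_k(1)-N}$. The lemma now follows from \eqref{eq:approx}.
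\end{proof}

\section{Mean values on horocycles and proofs of Theorems~\ref{thm:basis} and~\ref{thm:special}}\label{sec:mean}

Let $0<y\le1$, let $\gamma=\smat{*}{*}cd$ represent an element of $\mathcal C_\fa$, and write $x=-d/c+ty$. The parameters which Proposition~\ref{prop:cusp} attaches to $\beta=\gamma\sigma_z$ are
\begin{equation}\label{eq:sY}
 s=(1+t^2)^{-\frac12},\qquad Y=\frac{s^2}{c^2y}\le\frac1y .
\end{equation}
Since the horoballs are disjoint, for nonnegative functions $\psi_\fa$ we have
\begin{equation}\label{eq:unfold}
 \int_{\substack{0\le x\le1\\ Y(x+iy)>2}}\psi_\fa(s,Y)\,dx=y\int_\R\sum_\fa\sum_{\substack{\mathcal C_\fa\\ c^2<s^2/2y}}\psi_\fa\Bigl(s,\frac{s^2}{c^2y}\Bigr)dt .
\end{equation}
On the left, $\fa$, $s$ and $Y$ belong to the horoball which contains $x+iy$. With \eqref{eq:count} this gives
\begin{equation}\label{eq:tail}
 \operatorname{meas}\{x\in[0,1]:Y(x+iy)>T\}\ll T^{-1}\qquad(T\ge2).
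\end{equation}
The same bound holds for the measure of $\{\sigma\in\Gamma\backslash G:Y(\sigma i)>T\}$.

Put $B(n):=n^{1-k}|a_\infty^+(n)|^2$. If $h^+$ has no terms with $n<0$, then Parseval's identity gives
\begin{equation}\label{eq:parseval}
 \Lambda(y,t):=y^\kappa\int_0^1f(z+ty)\bar{f(z)}\,dx=(2\pi)^{2r}y\sum_{n>0}B(n)(ny)^{\kappa-1}e^{-4\pi ny}e(nty).
\end{equation}

\subsection{Forms which are not tempered}

\begin{proposition}\label{prop:large}
If $a_\fa^+(n)\ne0$ for some $\fa$ and some $n<0$, then
\[
 \limsup_{n\to\infty}n^{-1/2}\log|a_\infty^+(n)|>0.
\]
Suppose that this is not the case and that $h$ is not tempered. If $k\ne1$, then $S_h(X)\sim C_hX^{1+|k-1|}$. If $k=1$, then $S_h(X)\sim C_hX\log^{j+1}X$, where $j=2$ if some $a_\fa^-(0)\ne0$ and $j=0$ otherwise. In each case $C_h>0$.
\end{proposition}

\begin{proof}
In the first case, fix an element of $\mathcal C_\fa$ and take $t=0$ in \eqref{eq:sY}. Lemma~\ref{lem:horo} and Proposition~\ref{prop:cusp} give $|f(-d/c+iy)|\gg e^{\lambda/y}$ as $y\to0$, for some $\lambda>0$. This is impossible if $a_\infty^+(n)\ll_\ep e^{\ep\sqrt n}$ for all $\ep>0$.

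In the other cases let $I(y):=\int_0^1|\Phi(\sigma_{x+iy})|^2dx$. The points with $Y(x+iy)\le2$ contribute $O(1)$. Suppose that $k\ne1$, and put $\theta:=1+|k-1|$. For $Y>2$, Proposition~\ref{prop:cusp} gives
\[
 |\Phi|^2=C_\fa s^bY^\theta+O(Y),
\]
where $b>0$ and the constants $C_\fa\ge0$ are not all zero. By \eqref{eq:sY} and \eqref{eq:tail}, the error term contributes $O(\log(2/y))$ to $I(y)$. By \eqref{eq:unfold} and monotone convergence,
\[
 I(y)\sim y^{1-\theta}\int_\R s^{b+2\theta}dt\ \sum_\fa C_\fa\sum_{\mathcal C_\fa}c^{-2\theta}.
\]

If $k=1$, we have instead $|\Phi|^2=C_\fa s^{2r}Y\log^jY+O(Y\log^{j-1}Y)$. By \eqref{eq:tail} and a dyadic decomposition, the error term contributes $o(\log^{j+1}(1/y))$. The main term contributes
\[
 \int_\R s^{2r+2}\sum_\fa C_\fa\sum_{\substack{\mathcal C_\fa\\c^2<s^2/2y}}c^{-2}\log^j\Bigl(\frac{s^2}{c^2y}\Bigr)dt .
\]
By \eqref{eq:count}, partial summation and dominated convergence, this is asymptotic to a positive multiple of $\log^{j+1}(1/y)$.

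In both cases Lemma~\ref{lem:horo} shows that $\Lambda(y,0)\sim I(y)$. Karamata's theorem and \eqref{eq:parseval} then give an asymptotic formula for $\sum_{n\le X}n^{\kappa-1}B(n)$. Partial summation completes the proof.
\end{proof}

\subsection{Tempered forms}

\begin{proposition}\label{prop:tempered}
There is $\delta=\delta(\Gamma,k)>0$ such that every tempered $h$ satisfies
\[
 S_h(X)=C_hX+O(X^{1-\delta}),\qquad C_h=\frac{4^r(4\pi)^k}{\Gamma(k+2r)}\int_{\Gamma\backslash G}|\Phi|^2d\sigma<\infty .
\]
\end{proposition}

\begin{proof}
Proposition~\ref{prop:cusp} gives $\Phi(\sigma)\ll1+Y(\sigma i)^b$ for some $b=b(k)\in[0,1/2)$. Fix $p>2$ with $pb<1$. By \eqref{eq:tail} and the sentence after it, the integrals of $|\Phi|^p$ over $\Gamma\backslash G$ and over the horocycles with $y\le1$ are uniformly bounded. The function
\[
 \Psi_t(\sigma):=\Phi(\sigma n(t))\bar{\Phi(\sigma)}
\]
is well defined on $\Gamma\backslash G$, and $Q(t):=\int\Psi_t\,d\sigma$ is bounded in $t$. Since $\sigma_zn(t)=\sigma_{z+ty}$, Lemma~\ref{lem:horo} shows that
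\begin{equation}\label{eq:LambdaPsi}
 \Lambda(y,t)=\int_0^1\Psi_t(\sigma_{x+iy})\,dx+O(y^{\kappa/2})\ll1 .
\end{equation}

Let $T$ be large and let $|t|\le T$. Let $\psi$ be the real or imaginary part of $\Psi_t$, truncated at the levels $\pm T^{1/2}$. The truncation changes the integrals over the horocycle and over $\Gamma\backslash G$ by $O(T^{-(p-2)/4})$. Outside a set of measure $O(T^{-1})$, both $\sigma$ and $\sigma n(t)$ satisfy \eqref{eq:good}. Conjugation by $n(t)$ multiplies $\|\rho-I\|$ by $O(T^2)$. So for these $\sigma$, Lemma~\ref{lem:osc} gives
\[
 \psi(\sigma\rho)-\psi(\sigma)\ll T^{-1/2}\qquad\text{if }\|\rho-I\|\le T^{-N-3}.
\]

Choose a symmetric open neighborhood $U$ of $I$, of radius $\asymp T^{-N-3}$, with $U^2$ contained in this ball. Take the supremum and the infimum of $\psi$ over $\sigma U$, and convolve them on the right with a smooth probability density supported in $U$. We obtain smooth functions $\psi^-\le\psi\le\psi^+$ with
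\[
 \int(\psi^+-\psi^-)\,d\sigma\ll T^{-1/2},\qquad\|\psi^\pm\|_{C^4}\ll T^{4N+13}.
\]
Apply \eqref{eq:equi} to $\psi^\pm$, with $T=y^{-\delta_0/(4N+14)}$. It follows that there is $\delta_1=\delta_1(\Gamma,k)\in(0,1)$ such that $\Lambda(y,t)=Q(t)+O(y^{\delta_1})$ for $|t|\le y^{-\delta_1}$. With \eqref{eq:LambdaPsi} we obtain
\begin{equation}\label{eq:Lambda}
 \Lambda(y,t)=Q(t)+O\bigl(y^{\delta_1}(1+|t|)\bigr)\qquad\text{for all }t\in\R.
\end{equation}

The case $t=0$, together with Karamata's theorem and partial summation, gives $S_h(X)=C_hX+o(X)$ with the stated constant. To improve the error term, let $W$ be smooth and supported in $[1/2,3]$. Write
\[
 v^{1-\kappa}e^{4\pi v}W(v)=\int_\R\widetilde W(t)e(tv)\,dt,\qquad\text{so that}\qquad\int_\R|\widetilde W(t)|(1+|t|)\,dt\ll\|W\|_{C^3}.
\]
Integrate \eqref{eq:Lambda} against $\widetilde W$ and use \eqref{eq:parseval}. We find that $y\sum B(n)W(ny)$ equals a constant plus $O(y^{\delta_1}\|W\|_{C^3})$. Letting $y\to0$ identifies the constant as $C_h\int W$.

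Now let $y=1/X$. Bound the indicator function of $(1,2]$ above and below by such functions $W$, with transition intervals of length $X^{-\delta_1/4}$. Since $B(n)\ge0$, we obtain $S_h(2X)-S_h(X)=C_hX+O(X^{1-\delta_1/4})$. A dyadic summation finishes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:basis} and~\ref{thm:special}}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Let $h_0$ be smooth of weight $k$ and multiplier $\nu$. Suppose that for large $y$ it has expansions \eqref{eq:fourier} with finitely many growing terms. Let $\phi\in\mathcal M$ have coefficients $\phi_\fa(m)$. Applying \eqref{eq:stokes}, with the two weights interchanged, to $\phi$ and $\xi_kh_0$ gives
\begin{equation}\label{eq:pairing}
 -\int_{\Gamma\backslash\H}\phi\,\bar{\Delta_kh_0}\,y^kd\mu=\sum_{\fa}\sum_{m\ge0}\phi_\fa(m)\bar{a_\fa^-(m)}.
\end{equation}
Note that $\phi_\fa(0)=0$ if $k>1$.

Suppose that all leading coefficients of $h\in H_k^!(\Gamma,\nu)$ vanish. In \eqref{eq:pairing} take $h_0=h$, and let $\phi$ run over the basis of $\mathcal M$ dual to $\mathcal E$. This shows that $a^-_\fa(m)=0$ also for $(\fa,m)\in\mathcal E$. So $h$ is square-integrable. By Lemma~\ref{lem:L2} it lies in $\mathcal M$, and by the choice of $\mathcal E$ it is zero.

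Conversely, prescribe the leading coefficients, with only finitely many nonzero. Using a cutoff in each cusp, form a function $h_0$ whose expansions for large $y$ consist of the prescribed terms at the pairs outside $\mathcal E$, together with multiples of $\omega_mq^m$ at the pairs in $\mathcal E$. We choose these multiples so that \eqref{eq:pairing} vanishes for all $\phi\in\mathcal M$. Then $\Delta_kh_0$ is compactly supported modulo $\Gamma$ and orthogonal to $\mathcal M$.

The self-adjoint operator $\Delta_k$ has essential spectrum contained in $[(k-1)^2/4,\infty)$ by \cite{Ro}, and its kernel is $\mathcal M$ by Lemma~\ref{lem:L2}. Since $k\ne1$, its range is $\mathcal M^\perp$. Hence $\Delta_kh_0=\Delta_k\psi$ for some square-integrable $\psi$, which is smooth by elliptic regularity. Near the cusps $\psi$ is harmonic, so its expansions contain only square-integrable terms. Therefore $h_0-\psi$ lies in $H_k^!(\Gamma,\nu)$ and has the prescribed leading coefficients outside $\mathcal E$. Adding an element of $\mathcal M$ corrects those in $\mathcal E$.

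Every form has only finitely many nonzero leading coefficients, so the $h_{\fa,m}$ are a basis. The numbers $c_{\fa,m}$ in the theorem are the leading coefficients of $h$. Thus $m_0<0$ exactly when some $a_\fa^+(n)$ with $n<0$ is nonzero, and $m_0>0$ exactly when $h$ is tempered. Parts (i) and (ii) follow from Proposition~\ref{prop:large}. Part (iii) follows from Propositions~\ref{prop:tempered} and~\ref{prop:nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Apply Proposition~\ref{prop:large} if $h$ is not tempered. Otherwise apply Propositions~\ref{prop:tempered} and~\ref{prop:nonzero}.
\end{proof}

\section{Proof of Theorem~\ref{thm:signs}}\label{sec:signs}

From now on $\Gamma=\SL_2(\Z)$, $k=5/2$, $\nu=\nu_\eta$, and $n$ denotes an integer with $n\equiv1\pmod{24}$. Let $h$ be as in Theorem~\ref{thm:signs}, and put $M':=M/24$. After multiplying by a real constant we may assume that $a_\infty^-(M')=1$.

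The raising operator $R_k:=2i\partial_z+k/y$ satisfies $\Delta_{k+2}R_k=R_k(\Delta_k+k)$. For $L\ge0$ let $H$ be the result of raising $h$ a total of $L$ times. It has weight $\ell:=\frac52+2L$ and eigenvalue $\lambda_L:=L(L+\frac32)$. We pair $H$ with a form which decays just fast enough to cancel its growth.

\begin{lemma}\label{lem:corr}
Let $\phi$ have weight $\ell$ and multiplier $\nu_\eta$, and suppose that $\Delta_\ell\phi=\lambda\phi$ with $\lambda\in\R$ and $\lambda\ne\lambda_L$. Suppose that $\phi=(\alpha+o(1))q^{M'}$ and $\partial_y\phi=(-2\pi M'\alpha+o(1))q^{M'}$ uniformly as $y\to\infty$, where $\alpha\in\R$. Then
\[
 \lim_{y\to0}y^\ell\int_0^1H\bar\phi\,dx=\frac3\pi\cdot\frac{(-1)^LL!\,(\frac52)_L\,\alpha}{(4\pi M')^L(\lambda-\lambda_L)}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:omega}, as $y\to\infty$ we have the asymptotic expansion
\[
 \omega_{M'}(y)q^{M'}\sim e(M'\bar z)\sum_{j\ge0}(k)_j(4\pi M')^{-j-1}y^{-k-j}.
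\]
Cauchy's estimate shows that it may be differentiated termwise. Raising $L$ times sends $y^{-k-j}e(M'\bar z)$ to $(-j)_L\,y^{-k-j-L}e(M'\bar z)$, which is zero for $j<L$. All other terms of $h$ are exponentially smaller. Hence
\[
 H\sim\alpha'y^{-\ell}e(M'\bar z),\qquad\partial_yH\sim2\pi M'H,\qquad\alpha':=(-1)^LL!\,(k)_L(4\pi M')^{-L-1}.
\]
So the continuous $\Gamma$-invariant function $y^\ell H\bar\phi$ is bounded. Green's identity gives
\[
 (\lambda-\lambda_L)\int_{\Gamma\backslash\H}y^\ell H\bar\phi\,d\mu=\lim_{y\to\infty}y^\ell\int_0^1\bigl(\bar\phi\,\partial_yH-H\,\partial_y\bar\phi\bigr)dx=4\pi M'\alpha'\alpha.
\]
By \eqref{eq:equi}, the probability measures on the closed horocycles converge weakly to $\frac3\pi d\mu$. The lemma follows.
\end{proof}

Put $b(n):=n^{-3/4}p_h(n)$ and $W(v):=v^{3/4}e^{-\pi v/12}$. We compare several moments, as one does for cusp forms of half-integral weight (see, for example, \cite{LR}). By Theorem~\ref{thm:basis},
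\begin{equation}\label{eq:second}
 \sum_{n\le X}|b(n)|^2\ll X.
\end{equation}
There are no constant terms, so $\Phi$ is bounded by Proposition~\ref{prop:cusp}. Lemma~\ref{lem:horo} and the decay of $f$ at $i\infty$ give $f(iy)\ll y^{-5/4-r}$ for all $y>0$. Integrating $r$ times from $i\infty$, we obtain $h^+(iy)\ll y^{-5/4}$. With $y=1/X$ this reads
\begin{equation}\label{eq:first}
 \sum_nb(n)W(n/X)\ll X^{1/2}.
\end{equation}

Now take $L=(M+3)/4$ and
\[
 \phi:=\eta^ME_4=\sum_{n\ge M}n^{\frac{\ell-1}2}b_\phi(n)q^{\frac n{24}},
\]
where $E_4$ is the normalized Eisenstein series of weight $4$. Then $\lambda=0$ and $\alpha=1$, so the limit in Lemma~\ref{lem:corr} is nonzero. The frequency $n=M$ contributes $O(y^{L+1})$ to $y^\ell\int_0^1H\bar\phi\,dx$. The remaining frequencies contribute
\[
 y\sum_{n>M}b(n)b_\phi(n)(ny)^{L+\frac32}P(ny)e^{-\pi ny/6}
\]
for a certain polynomial $P$. Therefore, for large $X$,
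\begin{equation}\label{eq:mixed}
 \sum_{n>M}|b(n)b_\phi(n)|W(n/X)\gg X.
\end{equation}

We also have the known estimate
\begin{equation}\label{eq:fourth}
 \sum_{n\le X}|b_\phi(n)|^4\ll_\ep X^{1+\ep}.
\end{equation}
To recall its proof, note that $\phi(24z)$ is a cusp form on $\Gamma_0(576)$ of weight $\ell\ge9/2$. By Minkowski's inequality we may replace $\phi$ by an eigenform of the operators $T(p^2)$, $p\ge5$, in the same space. Write $n=dw^2$ with $d\equiv1\pmod{24}$ squarefree. The Shimura correspondence and Deligne's bound give $b_\phi(dw^2)\ll|b_\phi(d)|w^\ep$. By Waldspurger \cite[Th\'eor\`eme 1]{Wa}, there is a newform $F$ such that $|b_\phi(d)|^2\ll|L(\frac12,F\otimes\chi_d)|$ for all such $d$. The approximate functional equation and Heath-Brown's quadratic large sieve \cite{HB} give $\sum_{d\le X}|L(\frac12,F\otimes\chi_d)|^2\ll X^{1+\ep}$. Summing over $w$ yields \eqref{eq:fourth}.

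By H\"older's inequality, the left side of \eqref{eq:mixed} is at most
\[
 \Bigl(\sum|b(n)|W(n/X)\Bigr)^{\frac12}\Bigl(\sum|b(n)|^2W(n/X)\Bigr)^{\frac14}\Bigl(\sum|b_\phi(n)|^4W(n/X)\Bigr)^{\frac14},
\]
where the sums run over $n>M$. Hence $\sum|b(n)|W(n/X)\gg X^{1-\ep}$. For small $\ep$ and either sign, \eqref{eq:first} now gives
\[
 \sum_{n>M}\max(\pm b(n),0)\,W(n/X)\gg X^{1-\ep}.
\]
The terms with $|b(n)|<X^{-2\ep}$ contribute $O(X^{1-2\ep})$. By \eqref{eq:second}, the same is true of the terms with $|b(n)|>X^{2\ep}$, and of those with $n\notin[X^{1/2},X\log^2X]$. So there are $\gg X^{1-3\ep}$ integers $n$ in this interval with $X^{-2\ep}\le\pm b(n)\le X^{2\ep}$. Since $\ep$ is arbitrary, Theorem~\ref{thm:signs} follows.
\qed

\section{Proof of Theorem~\ref{thm:partition}}\label{sec:partition}

For $n>1$, Propositions 9 and 11 of \cite{AA} give
\[
 p_1^+(n)=-\frac{16\sqrt\pi}3\,n^{\frac34}\sum_{c>0}\frac1c\,A_c\Bigl(\frac{1-n}{24}\Bigr)\,\partial_aJ_a\Bigl(\frac{\pi\sqrt n}{6c}\Bigr)\Big|_{a=\frac32},
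\]
where $A_c$ is the Kloosterman sum in Rademacher's formula for the partition function. Lehmer \cite{Le} proved that $A_c(j)\ll_\ep c^{1/2+\ep}$, uniformly in $j$. The standard bounds for $J_a$ on the circle $|a-\frac32|=\frac12$, together with Cauchy's estimate, give $\partial_aJ_a(x)|_{a=3/2}\ll\min(x,1)$. So the sum over $c$ is $O(n^{1/4+\ep})$, which proves the upper bound.

For the lower bound, apply Lemma~\ref{lem:corr} with $M=1$, $L=0$, $h=(\pi/6)^{3/2}h_1$, and
\[
 \phi:=R_{\frac12}\eta=\sum_{w\ge1}\Bigl(\frac{12}w\Bigr)\Bigl(\frac1{2y}-\frac{\pi w^2}6\Bigr)q^{\frac{w^2}{24}}.
\]
Here $\lambda=1/2$ and $\alpha=-\pi/6$, so $y^{5/2}\int_0^1h\bar\phi\,dx\to-1$ as $y\to0$. Since $\omega_{1/24}(y)\sim-\frac23y^{-3/2}$, the term $\omega_{1/24}(y)q^{1/24}$ of $h$ contributes $-1/3$ to this limit. The other nonholomorphic terms have negative frequencies and contribute nothing. Therefore
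\begin{equation}\label{eq:squares}
 \lim_{y\to0}\Bigl(\frac{\pi y}6\Bigr)^{\frac32}\sum_{w\ge1}\Bigl(\frac{12}w\Bigr)p_1^+(w^2)\Bigl(\frac12-\frac{\pi w^2y}6\Bigr)e^{-\pi w^2y/6}=-\frac23 .
\end{equation}
If $p_1^+(w^2)=o(w^2)$, then this limit would be zero. This proves the theorem.
\qed

\begin{remark}
The limit \eqref{eq:squares} is unchanged if $p_1^+(w^2)$ is replaced by $\frac8{\sqrt\pi}\left(\frac{12}w\right)w^2$. For $w=1,5,7$ this expression has absolute value about $4.5$, $112.8$ and $221.2$. The real parts computed in \cite{AA} have absolute values $3.96$, $111.40$ and $254.26$. The numerical example there is printed with the opposite signs; its imaginary part is likewise opposite to the one in \cite[Proposition 11]{AA}.
\end{remark}

\end{document}
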